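\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{defi}{Definition}

\newcommand\SG{{\rm SG}}
\newcommand\KG{{\rm KG}}

\title{On critical edges of Schrijver graphs of higher chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge of the Schrijver graph $\SG(n,k)$ is interlacing if the two sets it
connects alternate along the $n$-cycle. Simonyi and Tardos proved that for
$n=2k+2$ the color-critical edges are exactly the interlacing ones. We extend
this characterization to all $n\le 3k+1$. This proves, with a linear threshold,
their conjecture that it holds in $\SG(2k+d,k)$ whenever $k$ is large compared
to $d$. We also answer their question on regular vertices: every edge incident
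to such a vertex is critical. In the other direction we show that the
characterization fails whenever $k\ge2$ and $n\ge4k$, so our threshold is
within a factor of two of the best possible. Finally, we prove that for fixed
$k$ only $\Theta(n^2)$ of the $\binom n{2k}$ interlacing edges are critical.
\end{abstract}

\section{Introduction}

Shortly after Lov\'asz \cite{Lov} determined the chromatic number of Kneser
graphs, Schrijver \cite{Sch} found induced subgraphs that need the same number
of colors but lose this property when any vertex is deleted. The effect of
deleting an edge is much less understood. Some edges of a Schrijver graph are
needed to keep up its chromatic number and others are not. This paper is about
telling the two kinds apart.

We first fix the terminology. Let $C_n$ be the cycle on $[n]=\{1,\dots,n\}$ in
the natural order, with $C_2$ meaning a single edge. The vertices of $C_n$ are
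called \emph{nodes}, and a set of nodes is \emph{stable} if no two of its
elements are adjacent in $C_n$. A family of sets is \emph{intersecting} if any
two of its members, equal or not, have a common element. An edge $e$ of a graph
$H$ is \emph{color-critical}, or \emph{critical} for short, if
$\chi(H\setminus\{e\})<\chi(H)$.

\begin{defi}
For positive integers $n\ge2k$ the vertices of the \emph{Kneser graph}
$\KG(n,k)$ are the $k$-subsets of $[n]$, and two of them are adjacent if they
are disjoint. The stable $k$-sets induce the \emph{Schrijver graph} $\SG(n,k)$.

An edge $VW$ of $\SG(n,k)$ is \emph{interlacing} if, going around $C_n$, we meet
elements of $V$ and of $W$ alternately. A vertex is \emph{regular} if it meets
every set of three consecutive nodes.
\end{defi}

Every set of $2k$ nodes is the union of the two ends of exactly one interlacing
edge, so there are $\binom n{2k}$ such edges. Lov\'asz proved
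$\chi(\KG(n,k))=n-2k+2$, and we use the following stronger form of this result.

\begin{thm}[Schrijver \cite{Sch}]\label{thm:sch}
For positive integers $n\ge 2k$ we have $\chi(\SG(n,k))=n-2k+2$.
\end{thm}

The critical edges of Schrijver graphs were investigated by Simonyi and Tardos.
We collect their results in one statement.

\begin{thm}[Simonyi and Tardos \cite{ST}]\label{thm:ST}\leavevmode
\begin{enumerate}
\item[(i)] Every critical edge of a Schrijver graph is interlacing.
\item[(ii)] Every interlacing edge of $\SG(2k+2,k)$ is critical.
\item[(iii)] An edge with a regular end is interlacing. An edge with two regular
ends is critical.
\item[(iv)] An interlacing edge of $\SG(n,2)$ is critical if and only if one of
its ends consists of two nodes at distance at most $3$ in $C_n$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) characterize the critical edges of the $4$-chromatic
Schrijver graphs. Simonyi and Tardos conjectured \cite[Conjecture~1]{ST} that
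for each $d$ there is a threshold $k_d$ such that every interlacing edge of
$\SG(2k+d,k)$ is critical once $k>k_d$. They also asked \cite[Problem~1]{ST}
whether one regular end is enough to make an edge critical.

Later work has concentrated on subgraphs. Kaiser and Stehl\'{\i}k
\cite{KS1,KS2} constructed a spanning subgraph of $\SG(n,k)$ that has the same
chromatic number, contains all interlacing edges, and has only critical edges.
An edge that is critical in this subgraph need not be critical in $\SG(n,k)$, as
part (iv) shows. Gujgiczer and Simonyi \cite{GS} found subgraphs that are
critical for the fractional chromatic number. To our knowledge both questions of
\cite{ST} have remained open, the conjecture for every $d\ge3$.

\medskip
Here we settle both. Our main result, Theorem~\ref{thm:main}, states that
\emph{for $2k\le n\le3k+1$ an edge of $\SG(n,k)$ is critical if and only if it
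is interlacing}. Thus the conjecture holds as soon as $k\ge d-1$. In particular,
the critical edges are now known in all Schrijver graphs of chromatic number at
most $6$.

The colorings we need are built recursively, and Section~\ref{sect:cert}
describes one step of the recursion. In Section~\ref{sect:crit} we use it to
prove a sufficient condition for criticality that is valid for all $n$ and $k$
(Theorem~\ref{thm:dense}). It implies both the main result and the affirmative
answer to the question on regular vertices. Section~\ref{sect:noncrit} shows the
limits of such statements. For $k\ge2$ and $n\ge4k$ there are always
non-critical interlacing edges, so the least threshold in the conjecture
satisfies
$$\lfloor d/2\rfloor\le k_d\le d-2\qquad\hbox{for }d\ge4.$$
We also determine there the order of magnitude of the number of critical edges
for fixed $k$. We do not know whether the characterization holds for
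$3k+2\le n\le4k-1$, and we return to this in Section~\ref{sect:open}.

Several ingredients come from earlier work. Our recursion starts from the basic
colorings of \cite{ST}, and its smallest instance is the coloring used there to
prove Theorem~\ref{thm:ST}(iv). The color classes we add are modified stars in
the manner of Hilton and Milner \cite{HM}. Classes of this type were used in
optimal colorings of Kneser graphs by Kiselev and Kupavskii \cite{KK}. The
negative results rely on the colorful $K_{l,m}$-theorem of \cite{STcol}. The
main new tools are Lemma~\ref{lem:ext}, which makes the recursion possible, and
Lemma~\ref{lem:own}, which describes the colors that appear next to a critical
edge.

\section{Colorings with a single monochromatic edge}\label{sect:cert}

Let $VW$ be an interlacing edge of $\SG(n,k)$. We call the $2k$ nodes in
$V\cup W$ \emph{used} and the other $n-2k$ nodes \emph{idle}. A \emph{gap} is a
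maximal non-empty arc of idle nodes.

To prove that $VW$ is critical we need $n-2k+1$ color classes. We specify
$n-2k$ of them and let the last one consist of the remaining vertices. For the
recursion we must also control the remaining sets that are not vertices, either
because they are not stable or because they have the wrong size.

\begin{defi}\label{defi:cert}
Let $\mathcal F_1,\dots,\mathcal F_{n-2k}$ be intersecting families of subsets
of $[n]$. A set $U\subseteq[n]$ is a \emph{face} if it contains no member of
these families and no two adjacent idle nodes. The families form a
\emph{certificate} for $VW$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] Any two disjoint faces $X$ and $Y$ satisfy $|X|+|Y|\le2k$.
\item[(C2)] If $X$ and $Y$ are disjoint stable faces of size $k$, then
$\{X,Y\}=\{V,W\}$.
\end{enumerate}
\end{defi}

Condition (C1) is a relative of the $2$-colorability defect in Dol'nikov's
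theorem \cite{Dol}. It serves only to keep the induction going.

\begin{prop}\label{prop:cert}
Let $VW$ be an interlacing edge of $\SG(n,k)$.
\begin{enumerate}
\item If $VW$ has a certificate, then it is critical.
\item If some $2k-1$ consecutive nodes are all used, then $VW$ has a
certificate.
\end{enumerate}
\end{prop}

\begin{proof}
If a vertex of $\SG(n,k)$ contains a member of some $\mathcal F_i$, color it
with one such index $i$. Give color $0$ to the other vertices, all of which are
faces. Two vertices of color $i\ne0$ intersect, and by (C2) the only edge that
can have color $0$ at both ends is $VW$. We used at most $n-2k+1$ colors, so
part~1 follows from Theorem~\ref{thm:sch}.

For part~2 take the family $\{\{x\}\}$ for each idle node $x$. (This gives a
basic coloring in the sense of \cite{ST}.) The faces are the subsets of
$V\cup W$, so (C1) holds. Two disjoint stable faces of size $k$ partition
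$V\cup W$, so they alternate on the given arc of $2k-1$ nodes. One of them has
$k$ elements in the arc, and the last used node belongs to the other one. Hence
there is only one such pair, and it is $\{V,W\}$.
\end{proof}

The next lemma creates a gap of $m$ nodes at the cost of $2m$ new used nodes.

\begin{lemma}\label{lem:ext}
Let $VW$ be an interlacing edge of $\SG(n,k)$ and let $1\le m<k$. Suppose that
$$y,\ u,\ p_1,\dots,p_{2m-2},\ x_0,\dots,x_{m-1},\ u',\ z$$
are consecutive nodes of $C_n$, where $u$, $u'$ and all the $p_i$ are used, all
the $x_j$ are idle, and at least one of $y$ and $z$ is used. Delete the $3m$
nodes from $u$ to $u'$ and join $y$ to $z$. On the shorter cycle so obtained the
remaining parts $V'$ and $W'$ of $V$ and $W$ form an interlacing edge of
$\SG(n-3m,k-m)$. If $V'W'$ has a certificate, then so does $VW$.
\end{lemma}

The sets $V'$ and $W'$ do alternate, since we delete an even number of used
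nodes that follow each other. The rest of this section proves the last sentence
of the lemma. We start with the construction.

Fix a certificate for $V'W'$, and refer to its families and faces as \emph{old}.
There are $n-2k-m$ old families, so we have to add $m$ more. Let $R$ be the node
set of the shorter cycle and put
\begin{gather*}
P=\{p_1,p_2,\dots,p_{2m-2}\},\qquad B=\{p_2,p_4,\dots,p_{2m-2}\},\\
G=\{x_0,\dots,x_{m-1}\},\qquad T=R\cup P.
\end{gather*}
Then $[n]$ is the disjoint union of $T$, $G$ and $\{u,u'\}$. For $m=1$ the sets
$P$ and $B$ are empty.

\begin{defi}
A set $Z\subseteq T$ is \emph{plain} if $Z\cap R$ is an old face. A plain set
$Z$ is a \emph{core} if either $|Z|\ge k+1$, or $|Z|=k$ and $Z\cap P$ is stable.
The \emph{weight} of a core $Z$ is $|Z\cap B|$, an integer between $0$ and
$m-1$.
\end{defi}

Two disjoint old faces have at most $2k-2m$ elements together, and $|P|=2m-2$.
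So any two disjoint plain sets $Z$ and $Z'$ satisfy
\begin{equation}\label{eq:plain}
|Z|+|Z'|+|P\setminus(Z\cup Z')|\le2k-2.
\end{equation}
In particular, any two cores intersect. For $0\le j\le m-1$ let $\mathcal G_j$
consist of
\begin{itemize}
\item all cores of weight $j$, and
\item all subsets of $[n]$ that contain $x_j$ and meet every core of weight $j$.
\end{itemize}
Each $\mathcal G_j$ is an intersecting family. We will show that the old
families together with $\mathcal G_0,\dots,\mathcal G_{m-1}$ form a certificate
for $VW$. From now on a face means a face of these $n-2k$ families. We write
$U^*=U\setminus\{u,u'\}$.

\begin{lemma}\label{lem:faces}
For every face $U$ the set $U\cap T$ is plain, and the following hold.
\begin{enumerate}
\item If $U\cap G=\emptyset$, then $|U^*|\le k$. If in addition $U\cap P$ is
stable, then $|U^*|\le k-1$.
\item If $U\cap G\ne\emptyset$, then $|U^*|\le k-1$. In case of equality
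$P\setminus U$ is stable and $U\cap G=\{x_j\}$ with $j=|B\setminus U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only new edge of the shorter cycle is $yz$, and it has a used end. So
$U\cap R$ contains no two idle nodes that are adjacent in the shorter cycle. It
contains no member of an old family either, hence it is an old face and
$U\cap T$ is plain. Since $U$ is a face, $U\cap T$ is not a core. This gives
part~1.

For part~2 put $t=k-2-|U\cap T|$ and $b=|B\setminus U|$. Take any $x_j\in U$. As
$U\notin\mathcal G_j$, there is a core $Z$ of weight $j$ that is disjoint from
$U$. Applying (\ref{eq:plain}) to $Z$ and $U\cap T$ we obtain
\begin{equation}\label{eq:slack}
(|Z|-k)+|P\setminus(U\cup Z)|\le t.
\end{equation}
Both terms on the left are non-negative, so $t\ge0$. Moreover
$b-j=|B\setminus(U\cup Z)|$, and therefore $b-t\le j\le b$.

Thus $U\cap G$ lies within $t+1$ consecutive nodes of $G$. It contains no two
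adjacent nodes, so it has at most $\lfloor t/2\rfloor+1$ elements, and
$$|U^*|\le(k-2-t)+\lfloor t/2\rfloor+1=k-1-\lceil t/2\rceil\le k-1.$$
If $|U^*|=k-1$, then $t=0$. In this case $j=b$, and (\ref{eq:slack}) gives
$|Z|=k$ and $Z\cap P=P\setminus U$. This last set is stable, because $Z$ is a
core of size $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Let $X$ and $Y$ be disjoint faces. For (C1) it is enough to show
$|X^*|+|Y^*|\le2k-2$. If neither set meets $G$, this follows from
(\ref{eq:plain}). If both do, it follows from part~2 of Lemma~\ref{lem:faces}.
Assume that $X$ meets $G$ and $Y$ does not. By Lemma~\ref{lem:faces} the
inequality can fail only if $|X^*|=k-1$ and $|Y^*|=k$. But the first equality
makes $P\setminus X$ stable. Then its subset $Y\cap P$ is stable, too, so
$|Y^*|\le k-1$. This proves (C1).

For (C2) assume further that $X$ and $Y$ are stable and have size $k$. By
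Lemma~\ref{lem:faces} both $X^*$ and $Y^*$ have at most $k-1$ elements. Hence
each of $X$ and $Y$ contains exactly one of $u$ and $u'$, and
$|X^*|=|Y^*|=k-1$.

We claim that $X$ avoids $G$. Otherwise we are in the equality case of part~2 of
Lemma~\ref{lem:faces}. For $m=1$ this is impossible, as $x_0$ is adjacent to
both $u$ and $u'$. For $m\ge2$ the sets $X\cap P$ and $P\setminus X$ are both
stable, so $X\cap P$ is $B$ or $P\setminus B$. In the first case
$|B\setminus X|=0$, so $X$ contains the adjacent nodes $p_{2m-2}$ and $x_0$. In
the second case $|B\setminus X|=m-1$, so $X$ contains the neighbor $p_1$ of $u$
and the neighbor $x_{m-1}$ of $u'$. Both cases contradict the stability of $X$,
and the claim follows. In the same way $Y$ avoids $G$.

Now $X^*$ and $Y^*$ are disjoint plain sets of size $k-1$, so (\ref{eq:plain})
gives $P\subseteq X\cup Y$. Therefore $X$ and $Y$ alternate along the path
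$u,p_1,\dots,p_{2m-2}$. They also separate $u$ from $u'$, so they alternate
along the whole sequence
\begin{equation}\label{eq:seq}
u,\ p_1,\dots,p_{2m-2},\ u'.
\end{equation}
Hence $X\cap R$ and $Y\cap R$ are disjoint old faces of size $k-m$. A stable set
containing $u$ or $u'$ cannot contain both $y$ and $z$, so these two faces are
stable in the shorter cycle. By (C2) for the old certificate we may assume that
$X\cap R=V'$ and $Y\cap R=W'$.

The pairs $(X,Y)$ and $(V,W)$ agree on $R$, avoid $G$, and alternate along
(\ref{eq:seq}). If $y$ is used, then in both pairs $u$ belongs to the set that
does not contain $y$. If $z$ is used, the same is true of $u'$ and $z$. Either
way the two pairs agree on (\ref{eq:seq}) as well, so $X=V$ and $Y=W$.
\end{proof}

\section{Critical edges}\label{sect:crit}

In Section~\ref{sect:dense} we find a condition on one end of an edge under
which Lemma~\ref{lem:ext} can be applied repeatedly. In Section~\ref{sect:main}
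we show that every vertex satisfies it if $n\le3k+1$.

\subsection{Edges incident to a dense vertex}\label{sect:dense}

\begin{defi}
A vertex $V$ of $\SG(n,k)$ is \emph{dense} if one can walk around $C_n$ in one
of the two directions, starting at an element of $V$, so that for every
$1\le j\le k-1$ the $j$th further element of $V$ is reached within $3j$ steps.
\end{defi}

\begin{thm}\label{thm:dense}
In any Schrijver graph every interlacing edge incident to a dense vertex is
critical.
\end{thm}

For $k=2$ a vertex is dense exactly if its two nodes are at distance at most
$3$. So in this case the theorem accounts for all critical edges, by
Theorem~\ref{thm:ST}.

\begin{proof}
Let $VW$ be an interlacing edge of $\SG(n,k)$ with $V$ dense. Number the used
nodes $q_1,\dots,q_{2k}$ in the order in which the walk of the definition visits
them, and let $g_i\ge0$ be the number of idle nodes it passes between $q_i$ and
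$q_{i+1}$. The $j$th further element of $V$ is $q_{2j+1}$, and it is reached in
$2j+g_1+\dots+g_{2j}$ steps. Hence
\begin{equation}\label{eq:ballot}
g_1+\dots+g_{2j}\le j\qquad\hbox{for }1\le j\le k-1.
\end{equation}
We prove by induction on $k$ that an interlacing edge has a certificate whenever
its used nodes can be numbered along the cycle so that (\ref{eq:ballot}) holds.
By Proposition~\ref{prop:cert} this implies the theorem.

If $g_i=0$ for all $i\le2k-2$, then part~2 of Proposition~\ref{prop:cert}
applies. This covers the case $k=1$. Otherwise let $r\le2k-2$ be the smallest
index with $g_r>0$ and put $m=g_r$. Using (\ref{eq:ballot}) with
$j=\lceil r/2\rceil$ we get $m\le\lceil r/2\rceil\le k-1$. In particular,
$s=r-2m+1$ is non-negative.

We apply Lemma~\ref{lem:ext} with $u=q_{s+1}$ and $u'=q_{r+1}$. The $2m-1$ nodes
$q_{s+1},\dots,q_r$ are consecutive, and they are followed by $m$ idle nodes and
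then by $u'$. If $s\ge1$, then $g_s=0$, so $y=q_s$ is used. If $s=0$, then
$r+1=2m$, and (\ref{eq:ballot}) with $j=m$ forces $g_{r+1}=0$. Then $z=q_{r+2}$
is used. So the conditions of the lemma are met, and it remains to find a
certificate for the edge $V'W'$ on the shorter cycle.

List the used nodes of the shorter cycle as
$q_1,\dots,q_s,q_{r+2},\dots,q_{2k}$, and let $g'_i$ be the number of idle nodes
between the $i$th and the $(i+1)$st of them. We have $g'_i=0$ for $1\le i<s$ and
$g'_i=g_{i+2m}$ for $\max(s,1)\le i\le2(k-m)-2$. Let $1\le j\le k-m-1$. If
$2j<s$, then $g'_1+\dots+g'_{2j}=0$. Otherwise
$$g'_1+\dots+g'_{2j}\le g_{r+1}+\dots+g_{2j+2m}\le(j+m)-g_r=j$$
by (\ref{eq:ballot}). Thus $V'W'$ has a certificate by the induction hypothesis.
\end{proof}

This answers Problem~1 of \cite{ST}.

\begin{cor}\label{cor:regular}
Every edge of a Schrijver graph that has a regular end is critical.
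\end{cor}

\begin{proof}
From any element of a regular vertex the next element is reached within three
steps, so regular vertices are dense. The edges incident to them are interlacing
by Theorem~\ref{thm:ST}(iii), so Theorem~\ref{thm:dense} applies.
\end{proof}

\subsection{Critical edges of $\SG(n,k)$ for $n\le3k+1$}\label{sect:main}

\begin{thm}\label{thm:main}
Let $2k\le n\le3k+1$. Then the critical edges of $\SG(n,k)$ are exactly its
interlacing edges.
\end{thm}

\begin{proof}
Critical edges are interlacing by Theorem~\ref{thm:ST}(i). By
Theorem~\ref{thm:dense} it suffices to show that every vertex $V$ is dense. We
use the usual argument for the cycle lemma of Dvoretzky and Motzkin \cite{DM}.

Let $v_0<\dots<v_{k-1}$ be the elements of $V$, and extend this sequence by
$v_{l+k}=v_l+n$. The numbers $a_l=v_l-3l$ satisfy $a_{l+k}=a_l+n-3k\le a_l+1$.
Let $i$ be the smallest index at which the maximum of $a_0,\dots,a_{k-1}$ is
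attained. Then $a_l\le a_i$ for $i<l<k$, and $a_{l+k}\le a_l+1\le a_i$ for
$0\le l<i$. So for $1\le j\le k-1$ we have $a_{i+j}\le a_i$, that is,
$v_{i+j}-v_i\le3j$. The walk starting at $v_i$ shows that $V$ is dense.
\end{proof}

In particular, all interlacing edges of $\SG(2k+d,k)$ are critical for
$k\ge d-1$, which proves Conjecture~1 of \cite{ST}. For small chromatic numbers
we obtain a complete description.

\begin{cor}
In a Schrijver graph of chromatic number at most $6$ an edge is critical if and
only if it is interlacing, with one exception: in $\SG(8,2)$ the six interlacing
edges among the vertices $\{i,i+4\}$, $1\le i\le4$, are not critical.
\end{cor}

\begin{proof}
We have $n\le2k+4$. For $k=1$ the graph is complete, and all its edges are
interlacing and critical. For $k\ge2$ Theorem~\ref{thm:main} applies unless
$(n,k)=(8,2)$, and this case is covered by Theorem~\ref{thm:ST}.
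\end{proof}

\section{Non-critical interlacing edges}\label{sect:noncrit}

The non-critical interlacing edges of $\SG(n,2)$ were found in \cite{ST} using
that an intersecting family of pairs is a star or a triangle. For general $k$ we
replace this by a topological restriction on the colors next to a critical edge.

\subsection{The colors next to a critical edge}

We need the colorful $K_{l,m}$-theorem in the case of Schrijver graphs.

\begin{thm}[Simonyi and Tardos \cite{STcol}]\label{thm:klm}
Let $\SG(n,k)$ be properly colored with $n-2k+2$ colors, and let the set of
colors be partitioned into two non-empty parts. Then there is a complete
bipartite subgraph in which the colors on one side are exactly those of the
first part, and the colors on the other side are exactly those of the second
part.
\end{thm}

Let $VW$ be a critical edge of $\SG(n,k)$, let $D=[n]\setminus(V\cup W)$ be the
set of idle nodes, and let $f$ be a proper coloring of
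$\SG(n,k)\setminus\{VW\}$ with $n-2k+1$ colors. By Theorem~\ref{thm:sch} the
vertices $V$ and $W$ have the same color, which we call $0$. The number of
non-zero colors is $|D|$, and any two vertices of the same non-zero color
intersect.

\begin{lemma}\label{lem:own}
The non-zero colors can be identified with the elements of $D$ so that
$f(U)\in U\cap D$ for every vertex $U\notin\{V,W\}$ that is contained in
$V\cup D$ or in $W\cup D$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of non-zero colors. A vertex $U$ as in the statement is
joined to $W$ or to $V$ by an edge other than $VW$, so $f(U)\in\Gamma$. For
$S\subseteq D$ let $\Phi(S)\subseteq\Gamma$ be the set of colors of the vertices
other than $V$ that are contained in $V\cup S$. Define $\Psi(S)$ in the same way
with $W$ in place of $V$. The map $\Phi$ is monotone with respect to inclusion,
and $\Phi(S)$ is disjoint from $\Psi(D\setminus S)$.

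Recolor $V$ with a new color $*$ to obtain a proper coloring of $\SG(n,k)$ with
$n-2k+2$ colors. Given $I\subseteq\Gamma$, apply Theorem~\ref{thm:klm} to the
parts $I\cup\{*\}$ and $(\Gamma\setminus I)\cup\{0\}$. The first side of the
resulting subgraph contains $V$. The second side contains a neighbor of $V$ of
color $0$, which can only be $W$. Let $S$ be the set of idle nodes that occur in
the vertices of the first side. These vertices are contained in $V\cup S$, and
the vertices of the second side are contained in $W\cup(D\setminus S)$. Hence
$\Phi(S)\supseteq I$ and $\Psi(D\setminus S)\supseteq\Gamma\setminus I$. By
disjointness,
\begin{equation}\label{eq:phi}
\Phi(S)=I\qquad\hbox{and}\qquad\Psi(D\setminus S)=\Gamma\setminus I.
\end{equation}

So $\Phi$ maps the subsets of $D$ onto the subsets of $\Gamma$. Since
$|D|=|\Gamma|$, it is a bijection. Being monotone, it takes maximal chains to
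maximal chains, so $|\Phi(S)|=|S|$ for all $S$. Identify each $x\in D$ with the
single color in $\Phi(\{x\})$. Then $\Phi(S)\supseteq S$ by monotonicity, and
therefore $\Phi(S)=S$ for all $S\subseteq D$. By (\ref{eq:phi}) the map $\Psi$
is the identity, too. The lemma follows by taking $S=U\cap D$.
\end{proof}

\subsection{Non-critical edges of $\SG(n,k)$ for $n\ge4k$}

\begin{thm}\label{thm:noncrit}
Let $k\ge2$ and let $VW$ be an interlacing edge of $\SG(n,k)$. If $V\cup W$ is
stable, then $VW$ is not critical. Consequently, $\SG(n,k)$ has non-critical
interlacing edges for every $n\ge4k$.
\end{thm}

\begin{proof}
Suppose that $VW$ is critical and take $f$ as in Lemma~\ref{lem:own}. For
$v\in V$ and $w\in W$ the sets
$$V_{v,w}=(V\setminus\{v\})\cup\{w\}\qquad\hbox{and}\qquad
W_{v,w}=(W\setminus\{w\})\cup\{v\}$$
are stable and disjoint. As $k\ge2$, they form an edge different from $VW$, so
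at least one of them has a non-zero color. If for some $v$ all the vertices
$W_{v,w}$ have color $0$, then for every $w$ the vertex
$V_{v,w}\subseteq V\cup\{w\}$ has a non-zero color. So, exchanging $V$ and $W$
if necessary, we may assume that for every $v\in V$ there is a vertex
$A_v\subseteq W\cup\{v\}$ with a non-zero color $x(v)\in D$.

Deleting $W$ cuts $C_n$ into $k$ paths, each containing one element of $V$. Let
$\pi(v)$ be the element of $V$ that lies on the same path as $x(v)$. The map
$\pi:V\to V$ has a cycle, possibly a fixed point, so it permutes some non-empty
set $S\subseteq V$. Then
$$U=(V\setminus S)\cup\{x(v):v\in S\}$$
has exactly one node on each of the $k$ paths. Thus $U$ is a vertex of
$\SG(n,k)$. It is contained in $V\cup D$ and differs from $V$ and $W$, so
Lemma~\ref{lem:own} gives $f(U)=x(v)$ for some $v\in S$. But $U$ avoids
$W\cup\{v\}$. Hence $U$ and $A_v$ are disjoint vertices of the same non-zero
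color, a contradiction.

For the last statement let $V\cup W=\{2,4,\dots,4k\}$.
\end{proof}

Taking $k=\lfloor d/2\rfloor$ and $n=2k+d$ we obtain the bound
$k_d\ge\lfloor d/2\rfloor$ for $d\ge4$ stated in the Introduction.

\subsection{The number of critical edges for fixed $k$}

Theorem~\ref{thm:dense} allows two gaps to be arbitrarily long, namely the two
next to $q_{2k}$. We show that no critical edge has three long gaps.

\begin{thm}\label{thm:count}
Let $VW$ be a critical edge of $\SG(n,k)$. Then, apart from at most two gaps,
its gaps contain at most $(k-1)(2k+3)$ nodes altogether. For fixed $k$ and
$n\to\infty$ the graph $\SG(n,k)$ has $\Theta(n^2)$ critical edges.
\end{thm}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:own}. Call $x\in D$ \emph{pure} if every vertex of
color $x$ contains the node $x$. For each impure $x\in D$ choose a vertex $A_x$
of color $x$ with $x\notin A_x$.

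Let $N$ be the number of impure nodes. Form a graph on them by joining each $x$
to the impure elements of $A_x$, and also to the next node of $C_n$ if that is
impure. This graph has at most $(k+1)N$ edges, so by Tur\'an's theorem it has an
independent set of size at least $N/(2k+3)$. An independent set $U$ of size $k$
would be a vertex of $\SG(n,k)$ contained in $D$. By Lemma~\ref{lem:own} its
color would be some $x\in U$, although $U$ is disjoint from $A_x$. This is
impossible, so $N\le(k-1)(2k+3)$.

For the first statement it remains to show that at most two gaps contain pure
nodes. Suppose there are three pure nodes in different gaps. Deleting them cuts
$C_n$ into three paths, each containing a used node. The number of used nodes is
even, so it is even on one of these paths. Reverse this path and join the three
paths, in their original order, into a cycle of length $n-3$. The first and last
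used nodes of the reversed path belong to different ends of the edge $VW$, so
$V$ and $W$ do not alternate on the new cycle.

Every stable $k$-set of the new cycle is stable in $C_n$. It avoids the three
pure nodes, so it has none of the three corresponding colors. Thus $f$ colors a
copy of $\SG(n-3,k)$ with at most $(n-3)-2k+1$ colors, and no edge other than
$VW$ is monochromatic. By Theorem~\ref{thm:sch} the pair $VW$ must be an edge of
this copy, and it is critical there. This contradicts Theorem~\ref{thm:ST}(i).

An interlacing edge is determined by one used node and by the numbers of idle
nodes between cyclically consecutive used nodes, listed from that node on. These
$2k$ numbers add up to $n-2k$, and for a critical edge all but two of them are
bounded in terms of $k$. This leaves $O(n^2)$ possibilities. On the other hand,
for $n>2k$ the vertex $\{1,3,\dots,2k-1\}$ has $n$ different rotations. Each of
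them is dense and is incident to $n-2k+1$ interlacing edges. So
Theorem~\ref{thm:dense} yields at least $n(n-2k+1)/2$ critical edges.
\end{proof}

\section{Open problems}\label{sect:open}

Theorems~\ref{thm:main} and \ref{thm:noncrit} meet for $k=2$. For larger $k$
they leave $k-2$ values of $n$ undecided, the smallest case being $\SG(11,3)$.

\begin{problem}
For which $n$ with $3k+2\le n\le4k-1$ are all interlacing edges of $\SG(n,k)$
critical? In particular, how does $k_d/d$ behave as $d$ grows?
\end{problem}

A dense vertex is contained in an arc of at most $3k-2$ nodes. The other
inequalities in the definition of density are needed in our proof because
Lemma~\ref{lem:ext} takes all but one of its used nodes from the same side of
the gap. We do not know if they can be dropped.

\begin{problem}
Let $V$ be a vertex of $\SG(n,k)$ that is contained in an arc of $3k-2$ nodes.
Is every interlacing edge incident to $V$ critical?
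\end{problem}

\end{document}
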